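\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\cM}{\mathcal M}
\newcommand{\cI}{\mathcal I}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\LPopt}{\mathrm{OPT}_{\mathrm{LP}}}
\newcommand{\gdm}{\ensuremath{\mathsf{GDM}}}
\newcommand{\gdmm}{\ensuremath{\mathsf{GDM_M}}}

\title{Simpler Approximations for Demand Matching:\\
Five Colours Suffice under a Matroid Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit \textsc{Generalized Demand Matching} with a matroid constraint on
the edges. Ahmadian and Friggstad proved five bounds on the integrality gap of
its natural LP relaxation: $25/3$ in general, $7$ in bipartite graphs, $5$ for
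consistently ordered demands, $4$ for conflict-free instances, and
$1+O(\epsilon^{1/3})$ for $\epsilon$-small demands. We give a two-page proof of
a stronger statement.

The idea is to remember the order in which iterated relaxation drops the
capacity constraints. With this order in hand, the rounded solution can be
greedily split into five feasible sets. One argument thus replaces the first
three cases and gives a gap of at most $5$ on all instances. For small demands,
a greedy deletion replaces the second-moment analysis and gives $1+O(\epsilon)$.

Separately, we give a short proof of their approximation scheme for graphs
excluding a fixed minor. It needs no sparsification lemma, linear programming
or randomization.
\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose tasks compete for resources that are in limited supply, and each task
draws on two of them. It is natural to model the resources as vertices and the
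tasks as edges. Choosing the most profitable tasks that can be served together
then includes both \textsc{Knapsack} and \textsc{$b$-Matching}.

An instance of \textsc{Generalized Demand Matching} (\gdm) consists of a
loopless multigraph $G=(V,E)$, capacities $b_v\ge0$, profits $p_e\ge0$, and a
demand $d_{v,e}\ge0$ for each edge $e$ and each endpoint $v$ of $e$. A set $A$
of edges incident to $v$ \textbf{fits} at $v$ if
$d_v(A):=\sum_{e\in A}d_{v,e}\le b_v$. A set $M\subseteq E$ is \textbf{feasible}
if its edges at $v$ fit, for every vertex $v$. We seek a feasible set of maximum
profit. In \textsc{Matroidal Demand Matching} (\gdmm), feasible sets must also
be independent in a matroid $\cM=(E,\cI)$, which is given by an independence
oracle.

The main theorem of Ahmadian and Friggstad~\cite{AF17} bounds the integrality
gap of the natural relaxation of \gdmm. Our purpose is to prove it more simply,
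and the simpler proof also gives better constants. We then shorten the proof of
their other principal result, a polynomial-time approximation scheme (PTAS) for
\gdm{} in graphs excluding a fixed minor.

\subsection{Statements of Results and Techniques}\label{sec:results}

Write $\delta(v)$ for the set of edges at $v$, and put
$\delta_F(v)=\delta(v)\cap F$ and $x(A)=\sum_{e\in A}x_e$. With $r$ the rank
function of $\cM$, the relaxation is
\begin{equation}\tag{LP-M}\label{lp}
\max\Big\{\sum_{e\in E}p_ex_e \;:\;
\sum_{e\in\delta(v)}d_{v,e}x_e\le b_v\ \ \forall v\in V,\quad
x(A)\le r(A)\ \ \forall A\subseteq E,\quad x\ge0\Big\}.
\end{equation}
Let $\LPopt$ be its value. An instance is \textbf{conflict-free} if any two
edges at a vertex fit there together. It is \textbf{$\epsilon$-small} if
$d_{v,e}\le\epsilon b_v$ for all $v$ and all $e\in\delta(v)$.

\begin{theorem}\label{thm:main}
Suppose $d_{v,e}\le b_v$ for all $v\in V$ and $e\in\delta(v)$. In deterministic
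polynomial time one can find a feasible solution $M$ of \gdmm{} with
\begin{itemize}
\item $p(M)\ge\LPopt/5$ for every instance;
\item $p(M)\ge\LPopt/4$ if the instance is conflict-free;
\item $p(M)\ge(1-6\epsilon)\,\LPopt$ if the instance is $\epsilon$-small.
\end{itemize}
\end{theorem}

This contains all five parts of \cite[Theorem~1]{AF17}. The first bound implies
their ratios of $25/3$ for general graphs, $7$ for bipartite graphs, and $5$ for
instances in which one ordering of $E$ sorts the demands at every vertex. The
second bound is the same as theirs. The third gives ratio at most
$1+12\epsilon$ when $\epsilon\le1/12$, and for larger $\epsilon$ the first gives
$5\le1+48\epsilon$. Their $1+O(\epsilon^{1/3})$ therefore becomes
$\min\{5,1+O(\epsilon)\}$.

We keep the two-phase plan of~\cite{AF17}. Iterated relaxation finds an
independent set of profit at least $\LPopt$ that fits at each vertex $v$ once a
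set $L(v)$ of at most two edges is ignored. This set is then pruned.
In~\cite{AF17}, $L(v)$ consists of the two largest edges at $v$. Pruning in
general graphs uses biased random labels, splits vertices, decomposes the
resulting paths and cycles into matchings, and optimizes the bias. Bipartite
graphs and consistently ordered demands each get a further argument.

Our change is in the choice of $L(v)$. Order the vertices by the time their
constraints are dropped. We can insist that \emph{at most one edge of $L(v)$
leads to an earlier vertex}. A single degree count then gives a partition into
five feasible sets, which replaces all three arguments. Small demands are
handled by discarding the edges of least profit per unit of demand. The
relaxation phase is also lighter, as it has no contractions and no residual
capacities.

Apart from elementary facts about matroids and polytopes, the only outside
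result used for Theorem~\ref{thm:main} concerns running time. Matroid rank
constraints can be separated in polynomial time from an independence oracle
\cite[Corollary~40.4a]{S03}, so an optimal extreme point of an LP of the
form~\eqref{lp} can be computed in polynomial time.

Our second result is a new proof of the following theorem of~\cite{AF17}.

\begin{theorem}\label{thm:ptas}
For every fixed graph $H$, there is a PTAS for \gdm{} on graphs with no $H$
minor.
\end{theorem}

As in~\cite{AF17}, a dynamic program guesses a few large edges at each vertex
and rounds the other demands down. We choose the rounding unit relative to the
smallest guessed demand, where they use the residual capacity. Deleting any one
guessed edge then repairs the whole rounding error at that vertex. This makes
their sparsification lemma and their appeal to Theorem~\ref{thm:main}
unnecessary. Sections~\ref{sec:alg} and~\ref{sec:minor} are independent of each
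other.

\subsection{Related Work}

Shepherd and Vetta~\cite{SV07} introduced demand matching, in which an edge has
the same demand at both ends. Parekh~\cite{P11} showed that its natural LP has
gap at most $3$, which is tight. Goemans and Pan~\cite{GP26} recently obtained
a ratio below $3$ from a stronger LP. Pan and Goemans~\cite{PG26} give
bicriteria algorithms for the problem without a matroid, and their survey of
related work quotes the ratio $25/3$ for \gdmm. We know of no later improvement
or simplification of the results of~\cite{AF17} considered here.

Our relaxation phase belongs to the line of Singh and Lau~\cite{SL07} and
Kir\'aly, Lau and Singh~\cite{KLS12}. Claim~\ref{clm:count} is the standard rank
count of that method and also underlies~\cite{AF17}; we include its proof.
Distributing $1-x_e$ among the endpoints of $e$, and leaving variables of value
$1$ in the LP, are familiar from bounded-degree spanning
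trees~\cite{BKN09,LRS11}. Linhares, Olver, Swamy and Zenklusen~\cite{LOSZ20}
allow the constraints containing an element to take unequal shares of it.

The closest precedent for our pruning phase is due to Pritchard and
Chakrabarty~\cite{PC11}. For packing programs with $k$ nonzeros per column and
no matroid, they follow iterated relaxation by greedily colouring a conflict
graph. We use the same graph. Their general degree count needs $2k^2+1$ colours,
which is nine for $k=2$. What we add is the ordering condition on the sets
$L(v)$ and the count that reaches five. Still without a matroid, they also
obtain better ratios for $k=2$ and for small demands.

The coin-tossing proof of Lemma~\ref{lem:four} is taken from~\cite{AF17}. The
rule in Lemma~\ref{lem:small} is the classical greedy rule for
\textsc{Knapsack}~\cite{D57}. Sacrificing the cheapest of several guessed items,
as we do in Section~\ref{sec:minor}, is a common device in approximation schemes
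for knapsack problems.

\section{Approximation Algorithms for Demand Matching over Matroids}
\label{sec:alg}

This section proves Theorem~\ref{thm:main}.

\subsection{Iterative Relaxation Phase}

For $W\subseteq V$ and $F\subseteq E$, let $\LP[W,F]$ be \eqref{lp} with
capacity constraints only for the vertices of $W$, and with $x_e=0$ for
$e\notin F$. For $v\in W$, call a set $L\subseteq\delta_F(v)$
\textbf{admissible} if $|L|\le2$ and at most one edge of $L$ has its other
endpoint outside $W$.

\begin{algorithm}[ht]
\caption{Iterated relaxation}\label{alg:iter}
\begin{algorithmic}[1]
\State $W\gets V$, $F\gets E$
\Loop
\State find an optimal extreme point $x$ of $\LP[W,F]$
\State $F\gets\{e:x_e>0\}$\label{line:support}
\If{$W=\emptyset$} \Return $F$ \EndIf
\State find $v\in W$ and an admissible $L(v)$ such that $\delta_F(v)-L(v)$ fits
at $v$\label{line:choose}
\State $W\gets W-\{v\}$
\EndLoop
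\end{algorithmic}
\end{algorithm}

After line~\ref{line:support} of Algorithm~\ref{alg:iter}, put $z_e=1-x_e$ for
$e\in F$. Since $x_e\le r(\{e\})\le1$, we have $z\in[0,1]^F$.

\begin{claim}\label{clm:count}
In every iteration, $z(F)\le|W|$.
\end{claim}

\begin{proof}
Call $A\subseteq F$ tight if $x(A)=r(A)$. By submodularity, unions and
intersections of tight sets are tight. Take a maximal chain
$\emptyset=A_0\subsetneq A_1\subsetneq\dots\subsetneq A_t$ of tight sets, with
blocks $C_i=A_i-A_{i-1}$. Each $x(C_i)$ is a positive integer, so $t\le x(F)$.
Every tight set $A$ is a union of blocks, since otherwise $A\cup A_t$ or some
$A_{i-1}\cup(A\cap A_i)$ would extend the chain.

Thus the tight rank constraints on $F$ follow from $t$ equations. The extreme
point $x$ is positive on $F$, so its $|F|$ coordinates there are determined by
these equations and at most $|W|$ capacity equations. Hence
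$|F|\le t+|W|\le x(F)+|W|$.
\end{proof}

\begin{lemma}\label{lem:relax}
In polynomial time one can find $F\in\cI$ with $p(F)\ge\LPopt$, an ordering of
$V$, and for each $v$ a partition of $\delta_F(v)$ into sets $L(v)$ and $S(v)$,
such that
\begin{enumerate}
\item[(a)] $S(v)$ fits at $v$;
\item[(b)] $|L(v)|\le2$, and at most one edge of $L(v)$ joins $v$ to an earlier
vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that line~\ref{line:choose} succeeds. Let each $e\in F$ divide
$z_e$ equally among those of its endpoints that lie in $W$, if there are any.
By Claim~\ref{clm:count}, some $v\in W$ receives at most $1$. Put
$D=\delta_F(v)$, and let $B\subseteq D$ consist of the edges whose other
endpoint is outside $W$. Then $z(B)+\frac12z(D-B)\le1$, so the restriction of
$z$ to $D$ lies in
\[
\{y\in[0,1]^D:\ y(D)\le2,\ y(B)\le1\}.
\]
Since $B\subseteq D$, this system is totally unimodular, and its vertices are
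the indicator vectors of the admissible sets. Some admissible $L$ therefore
satisfies
\[
d_v(L)\ \ge\ \sum_{e\in D}d_{v,e}z_e
\ =\ d_v(D)-\sum_{e\in D}d_{v,e}x_e\ \ge\ d_v(D)-b_v ,
\]
which says that $D-L$ fits at $v$. We can find $v$ and $L$ by enumeration.

The algorithm thus stops after solving $|V|+1$ linear programs. Each solution
is feasible for the next program, so the optimum never decreases. In the last
iteration Claim~\ref{clm:count} gives $z(F)=0$, so $x$ is the indicator vector
of $F$. Hence $F\in\cI$ and $p(F)\ge\LPopt$.

Order the vertices by the time they leave $W$. Intersect each $L(v)$ with the
final $F$, and put $S(v)=\delta_F(v)-L(v)$. Then (a) holds because $F$ only
shrinks, and (b) holds by admissibility.
\end{proof}

\subsection{Pruning Phase}

Fix the output of Lemma~\ref{lem:relax}. All subsets of $F$ are independent, so
only the capacities matter from now on. As $p(F)\ge\LPopt$, the next three
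lemmas give the three parts of Theorem~\ref{thm:main}. Each construction takes
deterministic polynomial time.

\begin{lemma}\label{lem:five}
The set $F$ can be partitioned into five feasible sets. In particular, one of
them has profit at least $p(F)/5$.
\end{lemma}

\begin{proof}
Say that two edges of $\delta_F(v)$ \textbf{clash} at $v$ if at least one of
them is in $L(v)$. A set without clashes is feasible, because at each $v$ it
consists of a single edge or of a subset of $S(v)$. We show that every nonempty
$A\subseteq F$ has an edge that clashes with at most four others in $A$. A
five-colouring of $F$ without monochromatic clashes follows by removing such an
edge, colouring the rest recursively, and giving the edge a free colour.

If an edge $uv\in A$ lies outside $L(u)\cup L(v)$, then it clashes only with
members of $L(u)\cup L(v)$, and we are done. So assume that every edge of $A$
is in $L(v)$ for at least one of its endpoints $v$.

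For each clash at $v$ between two edges of $A$, charge $\frac12$ to each edge if
both are in $L(v)$. Otherwise charge $1$ to the edge in $S(v)$. At $v$, an edge
of $L(v)$ pays at most $\frac12$ and an edge of $S(v)$ pays at most $2$. By our
assumption, each edge of $A$ pays at most $\frac52$ in total.

Now let $w$ be the last vertex that meets $A$, and take $e\in\delta_A(w)$. All
edges of $\delta_A(w)$ lead to earlier vertices, so $|L(w)\cap A|\le1$ by~(b).
Thus $e$ pays at most $0+2$ if $e\in L(w)$, and at most $1+\frac12$ if
$e\in S(w)$. It follows that $A$ contains strictly fewer than $\frac52|A|$
clashing pairs, so some edge of $A$ clashes with fewer than five others.
\end{proof}

The ordering cannot be omitted from this argument. Double each edge of a
triangle, and let $L(v)$ be the two edges from $v$ to its clockwise neighbour.
Then all six edges clash pairwise.

\begin{lemma}\label{lem:four}
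If the instance is conflict-free, one can find a feasible $M\subseteq F$ with
$p(M)\ge p(F)/4$.
\end{lemma}

\begin{proof}
Here both $L(v)$ and $S(v)$ fit at $v$. Let each vertex select one of the two by
an independent fair coin, and keep the edges selected by both endpoints. The
result is feasible and has expected profit $p(F)/4$. To derandomize, fix the
coins one at a time without decreasing the conditional expectation.
\end{proof}

\begin{lemma}\label{lem:small}
If the instance is $\epsilon$-small, one can find a feasible $M\subseteq F$ with
$p(M)\ge(1-6\epsilon)\,p(F)$.
\end{lemma}

\begin{proof}
Consider a vertex $v$ whose load $\ell=d_v(\delta_F(v))$ exceeds $b_v$. List the
edges of $\delta_F(v)$ with $d_{v,e}>0$ in nondecreasing order of $p_e/d_{v,e}$.
Let $R_v$ be the shortest prefix for which $\delta_F(v)-R_v$ fits. By (a) and
(b) we have $\ell-b_v\le2\epsilon b_v$, so minimality gives
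$d_v(R_v)\le3\epsilon b_v\le3\epsilon\ell$. As $R_v$ has the least profit per
unit of demand,
\[
p(R_v)\ \le\ \frac{d_v(R_v)}{\ell}\,p(\delta_F(v))\ \le\ 3\epsilon\,p(\delta_F(v)).
\]
Deleting all the sets $R_v$ leaves a feasible set and loses at most
$3\epsilon\sum_vp(\delta_F(v))=6\epsilon\,p(F)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. The linear dependence on
$\epsilon$ is best possible. Take $k+1$ parallel edges of unit demand and unit
profit, capacities $k+\frac12$, and the free matroid. This instance is
$\frac1k$-small and has gap $1+\frac1{2k}$.

\section{Demand Matching in Graphs with an Excluded Minor}\label{sec:minor}

We turn to Theorem~\ref{thm:ptas}, in which there is no matroid. We use the same
reduction to bounded treewidth as~\cite{AF17}.

\begin{theorem}[Demaine, Hajiaghayi and Kawarabayashi~\cite{DHK05}]
\label{thm:dhk}
For each fixed $H$ there is a constant $c_H$ with the following property. Given
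an $H$-minor-free graph and an integer $K\ge2$, one can partition the vertices
into $K$ parts in polynomial time so that deleting any one part leaves treewidth
at most $c_HK$.
\end{theorem}

Fix $0<\epsilon<1$ and put $K=\lceil4/\epsilon\rceil$. An edge meets at most two
parts, so some part can be deleted while keeping a $1-2/K$ fraction of the
optimum. We try all $K$ parts. Since $(1-2/K)^2\ge1-\epsilon$, it suffices to
find a $1-2/K$ fraction of the optimum in graphs of bounded treewidth.
Lemmas~\ref{lem:repair} and~\ref{lem:dp} together do this.

\subsection{A Repair Lemma}

Let $m=|E|\ge1$, and fix an ordering of each $\delta(v)$ by nonincreasing demand
at $v$. The \textbf{head} of $M\subseteq E$ at $v$ consists of the first $K$
edges of $\delta_M(v)$, or of all of them if there are fewer than $K$.

For $T\subseteq\delta(v)$ with $|T|\le K$, define the unit
$q_v(T)=\frac1m\min_{e\in T}d_{v,e}$, with $q_v(\emptyset)=0$. An edge
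$e\in\delta(v)$ \textbf{may follow} $T$ if $|T|=K$ and $e$ comes after every edge
of $T$. Such an edge has \textbf{size}
\[
s_{v,T}(e)=\lfloor d_{v,e}/q_v(T)\rfloor\in\{0,\dots,m\}.
\]
If $q_v(T)=0$, then $d_{v,e}=0$ and we take the size to be $0$. We say that $M$
\textbf{nearly fits} at $v$ if its head $T$ at $v$ satisfies
\[
d_v(T)+q_v(T)\sum_{e\in\delta_M(v)-T}s_{v,T}(e)\ \le\ b_v .
\]
A set is \textbf{nearly feasible} if it nearly fits at every vertex. Demands
have only been rounded down, so every feasible set is nearly feasible.

\begin{lemma}\label{lem:repair}
Given a nearly feasible set $M$, one can efficiently find a feasible subset of
profit at least $(1-2/K)\,p(M)$.
\end{lemma}

\begin{proof}
Let $T$ be the head of $M$ at $v$. If $|T|<K$, then $\delta_M(v)=T$ already
fits. Otherwise $d_v(\delta_M(v))$ exceeds $b_v$ by at most
$m\,q_v(T)=\min_{e\in T}d_{v,e}$, so deleting any edge of $T$ repairs $v$. Mark
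an edge of $T$ of least profit; its profit is at most $p(\delta_M(v))/K$.
Deleting all marked edges leaves a feasible set and loses at most $2p(M)/K$.
\end{proof}

\subsection{A Dynamic Programming Algorithm}

\begin{lemma}\label{lem:dp}
For fixed $K$ and $\tau$, a nearly feasible set of maximum profit can be found
in polynomial time in graphs of treewidth at most $\tau$.
\end{lemma}

\begin{proof}
Compute a nice tree decomposition of width at most $\tau$, which takes
polynomial time for fixed $\tau$ (see \cite{B96} and
\cite[Chapter~7]{CFK15}). This is a rooted tree decomposition whose root and
leaves have empty bags. Each internal node introduces a vertex, forgets a
vertex, introduces an edge with both ends in its bag, or joins two children
whose bags equal its own. Each edge is introduced exactly once. Let $E_t$ be the
set of edges introduced at or below a node $t$.

A \emph{state} at $t$ assigns to each $v$ in the bag a set
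$T_v\subseteq\delta(v)$ with $|T_v|\le K$ and a counter $c_v\in\{0,\dots,m^2\}$.
There are at most $(m+1)^{(K+2)(\tau+1)}$ states. The \emph{value} of a state is
the maximum profit of a set $N\subseteq E_t$ such that
\begin{itemize}
\item $N$ nearly fits at every vertex forgotten at or below $t$;
\item for each $v$ in the bag, $T_v\cap E_t\subseteq N$, every edge of
$\delta_N(v)-T_v$ may follow $T_v$, and the sizes of these edges sum to $c_v$.
\end{itemize}
The value is $-\infty$ if there is no such $N$. The empty state at a leaf has
value $0$. At any other node, each state receives the best value offered by the
following transitions from the children.
\begin{itemize}
\item \emph{Introduce $v$.} Add any set $T_v$, with $c_v=0$.
\item \emph{Introduce $e=uv$.} We may skip $e$ if $e\notin T_u\cup T_v$. We may
take $e$ if, at each endpoint $w$, it lies in $T_w$ or may follow $T_w$. Taking
$e$ earns $p_e$ and adds $s_{w,T_w}(e)$ to $c_w$ at each endpoint $w$ with
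$e\notin T_w$.
\item \emph{Forget $v$.} Require $d_v(T_v)+q_v(T_v)\,c_v\le b_v$, and erase
$(T_v,c_v)$.
\item \emph{Join.} Combine two states with the same sets $T_v$, adding their
counters and their values.
\end{itemize}
These rules are exact for the following reasons. No edge at $v$ appears below a
node that introduces $v$. All edges at $v$ appear below the node that forgets
$v$, so just before $v$ is forgotten, the conditions on $N$ say precisely that
$T_v$ is its head at $v$ and $c_v$ is the total size of its other edges there.
Finally, the two children of a join have disjoint edge sets.

The value of the empty state at the root is the required maximum, and tracing
back through the table gives a set that attains it.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF17}
S.~Ahmadian and Z.~Friggstad.
Further approximations for demand matching: matroid constraints and
minor-closed graphs.
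In \emph{Proc.\ ICALP}, LIPIcs 80, 55:1--55:13, 2017. arXiv:1705.10396.

\bibitem{BKN09}
N.~Bansal, R.~Khandekar and V.~Nagarajan.
Additive guarantees for degree-bounded directed network design.
\emph{SIAM J.\ Comput.} 39, 2009.

\bibitem{B96}
H.~L. Bodlaender.
A linear-time algorithm for finding tree-decompositions of small treewidth.
\emph{SIAM J.\ Comput.} 25, 1996.

\bibitem{CFK15}
M.~Cygan, F.~V. Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk,
M.~Pilipczuk and S.~Saurabh.
\emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{D57}
G.~B. Dantzig.
Discrete-variable extremum problems.
\emph{Oper.\ Res.} 5, 1957.

\bibitem{DHK05}
E.~D. Demaine, M.~Hajiaghayi and K.~Kawarabayashi.
Algorithmic graph minor theory: decomposition, approximation, and coloring.
In \emph{Proc.\ FOCS}, 2005.

\bibitem{GP26}
M.~X. Goemans and Y.~Pan.
A better-than-3 approximation algorithm for demand matching via knapsack
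intersection LP and contention resolution.
arXiv:2609.17932, 2026.

\bibitem{KLS12}
T.~Kir\'aly, L.~C. Lau and M.~Singh.
Degree bounded matroids and submodular flows.
\emph{Combinatorica} 32(6):703--720, 2012.

\bibitem{LRS11}
L.~C. Lau, R.~Ravi and M.~Singh.
\emph{Iterative Methods in Combinatorial Optimization}.
Cambridge University Press, 2011.

\bibitem{LOSZ20}
A.~Linhares, N.~Olver, C.~Swamy and R.~Zenklusen.
Approximate multi-matroid intersection via iterative refinement.
\emph{Math.\ Program.} 183:397--418, 2020.

\bibitem{PG26}
Y.~Pan and M.~X. Goemans.
Bicriteria approximation algorithms for demand matching.
arXiv:2608.04223, 2026.

\bibitem{P11}
O.~Parekh.
Iterative packing for demand and hypergraph matching.
In \emph{Proc.\ IPCO}, 2011.

\bibitem{PC11}
D.~Pritchard and D.~Chakrabarty.
Approximability of sparse integer programs.
\emph{Algorithmica} 61(1):75--93, 2011.

\bibitem{S03}
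A.~Schrijver.
\emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.

\bibitem{SV07}
F.~B. Shepherd and A.~Vetta.
The demand-matching problem.
\emph{Math.\ Oper.\ Res.} 32, 2007.

\bibitem{SL07}
M.~Singh and L.~C. Lau.
Approximating minimum bounded degree spanning trees to within one of optimal.
In \emph{Proc.\ STOC}, 2007.

\end{thebibliography}

\end{document}
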